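# A short variational proof of the existence of bubble clusters for the planar Lane–Emden problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battaglia, Ianni and Pistoia proved that in a planar domain with $k$-fold dihedral symmetry, $k=4,5$, the Lane–Emden problem with large exponent has a solution made of one positive and $k$ negative bubbles collapsing at one point. Their proof is a Lyapunov–Schmidt reduction around a third-order ansatz. We prove the full theorem by minimizing the energy on the nodal Nehari set. Expanding a single square in $H^1_0$ gives the sharp lower bound for the energy, the shape of all almost minimizers, and all the concentration rates. The proof also shows that every least energy symmetric nodal solution is such a cluster.

## 1. Introduction

Let $k\in\{4,5\}$ and $\omega=e^{2\pi i/k}$. Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain with $0\in\Omega$ and $\omega\Omega=\Omega$. We study
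$$-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega \tag{1}$$
as $p\to\infty$, in one of two symmetry classes $H$.

* *Cyclic case:* $H=\{u\in H^1_0(\Omega):u(\omega x)=u(x)\}$.
* *Dihedral case:* $\Omega$ is also invariant under $x\mapsto\bar x$, and $H=\{u\in H^1_0(\Omega):u(\omega x)=u(\bar x)=u(x)\}$.

Write $u^\pm=\max(\pm u,0)$, and let $PU\in H^1_0(\Omega)$ be defined by $\Delta PU=\Delta U$. Put $\ell=\log\frac{k-1}2$ and
$$t_k=\sqrt e\Big(\frac{k-1}2\Big)^{\frac{4k}{(k+1)^2}},\quad a_k=\frac14\Big(1+\frac{8k\,\ell}{(k+1)^2}\Big),\quad b_k=\frac1{4k}\Big(1+\frac{2(k-1)^2\ell}{(k+1)^2}\Big),\quad r_k=\frac{(k-1)\ell}{(k+1)^2}.$$

**Definition.** A family of solutions $u=u_p\in H$ of (1) is a *cluster* if there are positive numbers $\tau,\eta,\alpha,\beta,\rho$ and a point $z$ with $|z|=\rho$, all depending on $p$, such that, with
$$U_1=\log\frac{8\alpha^2}{(|x|^2+\alpha^2)^2},\qquad U_2=\log\frac{8k^2\beta^{2k}}{(|x^k-z^k|^2+\beta^{2k})^2},\qquad \phi=u-\tau(PU_1-\eta PU_2),$$
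the following hold as $p\to\infty$.

**(C1)** $p\tau\to t_k$, $\ \eta\to\frac2{k-1}$, $\ \alpha=e^{-(a_k+o(1))p}$, $\ \beta=e^{-(b_k+o(1))p}$ and $\rho=e^{-(r_k+o(1))p}$.

**(C2)** $p\phi\to0$ and $p|u|^{p+1}\to0$ in $L^\infty_{\rm loc}(\overline\Omega\setminus\{0\})$.

**(C3)** The positive and negative parts satisfy
$$p\int_\Omega(u^+)^{p+1}\to8\pi e\Big(\frac{k-1}2\Big)^{\frac{8k}{(k+1)^2}},\qquad p\int_\Omega(u^-)^{p+1}\to8\pi ek\Big(\frac2{k-1}\Big)^{\frac{2(k-1)^2}{(k+1)^2}}.$$

**(C4)** $\phi\to0$ uniformly on all of $\Omega$, and $p\int_\Omega|\nabla\phi|^2\to0$.

**(C5)** For large $p$, $u$ attains its maximum only at $0$ and its minimum only at the points $\omega^jz$. With $\varepsilon=\beta^k/(k\rho^{k-1})$, both
$$p\Big(\frac{u(\alpha y)}{u(0)}-1\Big)\quad\text{and}\quad p\Big(\frac{u(z+\varepsilon y)}{u(z)}-1\Big)$$
converge to $-2\log(1+|y|^2)$ in $C^2_{\rm loc}(\mathbb R^2)$.

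**Theorem A.** *In the dihedral case, (1) has for every sufficiently large $p$ a nodal solution $u_p\in H$, and these solutions form a cluster with $z=\rho$.*

**Theorem B.** *In both cases, for large $p$ there are solutions of least energy among the nodal solutions in $H$. Every family of such solutions is a cluster, after multiplication by suitable signs.*

### Previous results

Theorem A with (C1)–(C3) is the main theorem of Battaglia, Ianni and Pistoia [BIP, Theorem 1.1]. Their constant prefactors $A_k,B_k,R_k$ are absorbed by the factors $e^{o(p)}$ in (C1). We include (C4) and (C5) to show that $\alpha,\beta,\rho$ describe the actual scales of the solution, which an expansion away from the origin cannot detect.

The proof in [BIP], the only one I know, follows the scheme of Esposito, Musso and Pistoia [EMP]. It needs four correction profiles, an error estimate of order $p^{-4}$ in a weighted norm, an invertibility theory for the linearized operator, a contraction argument, and an analysis of the reduced energy. Gladiali and Yang [GY] recently extended the result to the Hénon equation by the same method. Wang, Wei, Wu and Zhao [WWWZ] derived necessary conditions on general bubble trees and excluded such clusters for $k\ge6$.

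Gladiali and Ianni [GI] had shown that, in the disc, the least energy nodal solutions in the dihedral class are nonradial for $k=3,4,5$ and large $p$. For $k=4,5$ these are expected to be the solutions of [BIP]; see the introduction of [GY].

### What is new

The proof of Theorem A below uses no correction profiles, no linearized operator and no finite-dimensional reduction. Its core is the elementary inequality (10).

Theorem B comes from the same argument and appears to be new. It shows that the solutions of [GI] have the cluster asymptotics for $k=4,5$, and that clusters exist without reflection symmetry. We do not prove uniqueness. Nor do we recover the third-order approximation that [BIP] builds inside its proof, which is not part of its theorem.

Besides standard Sobolev space and linear elliptic theory [GT], we use three classical facts.

* **Trudinger's inequality** (see [GT, §7.8], [RW]): $\|v\|_{L^q}\le C(\Omega)\sqrt q\,\|\nabla v\|_{L^2}$ for $v\in H^1_0(\Omega)$ and $q\ge2$.
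* **The Poincaré–Miranda theorem:** two continuous functions on a rectangle have a common zero if the first has opposite signs on the two vertical sides and the second has opposite signs on the two horizontal sides.
* **The Chen–Li theorem** [CL]: every $C^2$ solution of $-\Delta V=8e^V$ in $\mathbb R^2$ with $\int e^V<\infty$ has the form $2\log\frac{\lambda}{1+\lambda^2|y-y_0|^2}$.

Several ideas are borrowed. Minimization on the nodal Nehari set and the accompanying deformation argument come from [CCN, BWW]. Logarithmic test functions for large $p$ go back to Ren and Wei [RW]; see [DIP] for energy bounds in the nodal case. Lemma 3 is in the spirit of the extraction of scales and centres in [BMM]. In Section 5 we use an interpolation of Brezis–Gallouet type [BG] and the rescaling of Adimurthi and Grossi [AG].

## 2. Bubbles and the model cluster

Dependence on $p$ is usually suppressed. Limits are taken along arbitrary sequences $p\to\infty$, and constants $C,K$ are independent of $p$. Functions in $H^1_0(\Omega)$ are extended by zero, and $|\cdot|_q$ is the $L^q$ norm. Set
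$$\langle u,v\rangle=\frac p{8\pi}\int\nabla u\cdot\nabla v,\qquad\|u\|^2=\langle u,u\rangle,\qquad D(r)=\frac4p\log\frac1r .$$
We often use that $D(Cr)=D(r)+O(1/p)$ and $D(r+s)=\min\{D(r),D(s)\}+O(1/p)$. Also, $r=o(s)$ whenever $\lim D(r)>\lim D(s)$.

Define the constants
$$c=4r_k,\qquad a=1+\frac{2k}{k-1}c,\qquad b=1-\frac{k-1}2c,\qquad m=e^{a/2},\qquad n=e^{b/2},\qquad E=m^2+kn^2 .$$
Then $m=t_k$, $a=4a_k$ and $b+(k-1)c=4kb_k$. The two limits in (C3) are $8\pi m^2$ and $8\pi kn^2$. Since $a-b=2\ell$, we get the first of the following identities, and the others follow by substitution:
$$2m=(k-1)n,\qquad ma-knc=m,\qquad nb+(k-1)nc-mc=n,\qquad m^2a+kn^2b=E. \tag{2}$$
The restriction $k\in\{4,5\}$ is needed only for
$$0<c<b<1<a. \tag{3}$$
Indeed $c>0$ because $k>3$, and $b-c$ equals $1-\frac65\log\frac32>0$ for $k=4$ and $1-\frac43\log2>0$ for $k=5$.

The kernel $\kappa_r(x)=\dfrac{r^2}{\pi(|x|^2+r^2)^2}$ satisfies $\int\kappa_r=1$ and $\int|x|\kappa_r=\pi r/2$. Since $|f-f(\cdot-y)|_q\le|y|\,|\nabla f|_q$, it follows that
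$$|f-f*\kappa_r|_q\le2r|\nabla f|_q\qquad(q=2,\infty). \tag{4}$$
Let $W_{\xi,r}\in H^1_0(\Omega)$ solve $-\Delta W_{\xi,r}=\frac{8\pi}p\kappa_r(\cdot-\xi)$. This is the usual projected bubble divided by $p$. It represents a local average:
$$\langle u,W_{\xi,r}\rangle=(u*\kappa_r)(\xi)\qquad\text{for all }u\in H^1_0(\Omega). \tag{5}$$
Fix $R_0>0$ with $B(0,2R_0)\subset\Omega$.

**Lemma 1.** *Uniformly for $x,\xi,\zeta\in\Omega$ and $0<r,s\le|\Omega|^{1/2}$,*
$$0\le\langle W_{\xi,r},W_{\zeta,s}\rangle\le D(|\xi-\zeta|+r+s)+O(1/p).$$
*If $|\xi|,|\zeta|\le R_0$, then the second inequality is an equality, and $W_{\xi,r}(x)=D(|x-\xi|+r)+O(1/p)$.*

*Proof.* Let $L(x)=-2\log(|x-\xi|^2+r^2)$, so that $L\ge-C$ on $\overline\Omega$. If $|\xi|\le R_0$, then also $L\le C$ outside $\Omega$. The function $pW_{\xi,r}-L$ is harmonic in $\Omega$ with boundary values $-L$. By the maximum principle, on all of $\mathbb R^2$,
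$$0\le pW_{\xi,r}\le L^++C,\qquad\text{and}\qquad pW_{\xi,r}\ge L^+-C\ \text{ if }|\xi|\le R_0 .$$
On $\Omega$ we have $L^+(x)=pD(|x-\xi|+r)+O(1)$, which gives the pointwise claim.

By symmetry we may assume $s\le r$. Since $|\nabla L^+|\le2/r$, (4) gives $|L^+*\kappa_s-L^+|\le4$. Convolve the displayed bounds with $\kappa_s$, evaluate at $\zeta$, and use (5). ∎

Put $\alpha_0=e^{-ap/4}$ and $\varepsilon_0=e^{-bp/4}$, so that $D(\alpha_0)=a$ and $D(\varepsilon_0)=b$. Call a family of points $\zeta=\zeta_p$ *admissible* if $D(|\zeta|)\to c$. Define the model cluster and the distance to its negative peaks by
$$w_\zeta=mW_{0,\alpha_0}-n\sum_{j=0}^{k-1}W_{\omega^j\zeta,\varepsilon_0},\qquad d_\zeta(x)=\min_j|x-\omega^j\zeta| .$$

**Lemma 2.** *Let $\zeta,\zeta'$ be admissible. Then $\max w_\zeta\to m$, $\min w_\zeta\to-n$, and $w_\zeta\to0$ locally uniformly in $\overline\Omega\setminus\{0\}$. For any points $x=x_p\in\Omega$,*
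$$w_\zeta(x)\to m\iff D(|x|+\alpha_0)\to a,\qquad w_\zeta(x)\to-n\iff D(d_\zeta(x)+\varepsilon_0)\to b. \tag{6}$$
*Moreover,*
$$\langle w_\zeta,w_{\zeta'}\rangle=E-kn^2\big[b-D(d_\zeta(\zeta')+\varepsilon_0)\big]+o(1). \tag{7}$$
*In particular $\|w_\zeta\|^2\to E$.*

*Proof.* Every point is at distance at least $|\zeta|\sin(\pi/k)$ from all the vertices $\omega^j\zeta$ except possibly the nearest one. Hence Lemma 1, (2) and (3) give, up to a uniform $o(1)$,
$$w_\zeta(x)=\begin{cases}m-m\,[a-D(|x|+\alpha_0)],&|x|\le|\zeta|/2,\\ -n+n\,[b-D(d_\zeta(x)+\varepsilon_0)],&|\zeta|/2\le|x|\le2|\zeta|,\\ -(kn-m)D(|x|),&|x|\ge2|\zeta|.\end{cases}$$
Let $h=(kn-m)c=n(1-b+c)$, so that $0<h<n$. Up to $o(1)$, the three expressions range over $[-h,m]$, $[-n,-h]$ and $[-h,0]$. This proves the first assertions and the forward implications in (6). For the converses, the stated conditions force $|x|=o(|\zeta|)$ and $d_\zeta(x)=o(|\zeta|)$ respectively, so the first or second formula applies.

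The same computation with the inner products of Lemma 1 gives
$$\langle w_\zeta,W_{0,\alpha_0}\rangle=m+o(1),\qquad\langle w_\zeta,W_{\omega^j\zeta',\varepsilon_0}\rangle=-n+n\,[b-D(d_\zeta(\zeta')+\varepsilon_0)]+o(1).$$
Summing yields (7). ∎

## 3. The energy inequality

The nodal Nehari set
$$\mathcal N=\{u\in H:\ u^\pm\ne0,\ |\nabla u^\pm|_2^2=|u^\pm|_{p+1}^{p+1}\}$$
contains all nodal solutions in $H$. For $u\in\mathcal N$, Trudinger's inequality gives $|u^\pm|_{p+1}^2\le Cp\,|u^\pm|_{p+1}^{p+1}$. So, for large $p$,
$$|u^\pm|_{p+1}^{p+1}\ge p^{-2}. \tag{8}$$
The next lemma turns this nonlinear information into one linear inequality.

**Lemma 3.** *Let $u=u_p\in\mathcal N$ with $\|u\|=O(1)$. There are $\xi\in\Omega$ and $0<r\le|\Omega|^{1/2}$ such that*
$$\langle u,W_{\xi,r}\rangle\ge e^{D(r)/2}-o(1).$$

*Proof.* For large $p$ there is a level $t\ge1/2$ with $r^2:=|\{u>t\}|\ge p^{-4}t^{-p-2}$. Otherwise
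$$\int(u^+)^{p+1}=(p+1)\int_0^\infty t^p\,|\{u>t\}|\,dt\le2^{-p-1}|\Omega|+2(p+1)p^{-4},$$
contradicting (8).

By (4), the mean of $|u-u*\kappa_r|^2$ over $\{u>t\}$ is at most $4|\nabla u|_2^2=O(1/p)$. So by (5), and by the choice of $t$, some $\xi\in\{u>t\}$ satisfies
$$\langle u,W_{\xi,r}\rangle\ge t-o(1),\qquad\text{while}\qquad D(r)\le\Big(2+\frac4p\Big)\log t+o(1).$$
Cauchy–Schwarz and Lemma 1 now give $t^2\le C(1+|\log t|)$. Thus $t$ is bounded, and the second inequality becomes $e^{D(r)/2}\le t+o(1)$. ∎

**Proposition 4.** *Let $u=u_p\in\mathcal N$ with $\limsup\|u\|^2\le E$. Then $\|u\|^2\to E$, and there are signs and an admissible $\zeta$ with $\|\pm u-w_\zeta\|\to0$. In the dihedral case one can take $\zeta^k\in\mathbb R$.*

*Proof.* Lemma 3 gives $(\xi,r)$ for $u$ and $(\zeta,s)$ for $-u$. Replacing $u$ by $-u$ if necessary, assume $|\xi|+r\le|\zeta|+s$. Set
$$X=\frac1k\sum_jW_{\omega^j\xi,r},\qquad Y=\sum_jW_{\omega^j\zeta,s},$$
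$$\hat a=D(r),\qquad a'=D(|\xi|+r)\le\hat a,\qquad\hat b=D(s),\qquad\hat c=D(|\zeta|+s).$$
Up to errors $o(1)$, we have
$$\begin{gathered}\langle u,X\rangle\ge e^{\hat a/2},\qquad-\langle u,Y\rangle\ge ke^{\hat b/2},\\ \|X\|^2\le\hat a-\tfrac{k-1}k(\hat a-a'),\qquad\|Y\|^2\le k\hat b+k(k-1)\hat c,\qquad\langle X,Y\rangle\ge k\hat c .\end{gathered}\tag{9}$$
The first two follow from Lemma 3 and the rotation invariance of $u$. The next two follow from the upper bound in Lemma 1. For the last one, if $|\zeta|+s\le R_0$, use the equality in Lemma 1 and $|\omega^i\xi-\omega^j\zeta|+r+s\le2(|\zeta|+s)$. Otherwise $\hat c=O(1/p)$, and $\langle X,Y\rangle\ge0$ suffices.

Expand a square and insert (9):
$$\begin{aligned}\|u-mX+nY\|^2\le\|u\|^2&-(2me^{\hat a/2}-m^2\hat a)-k(2ne^{\hat b/2}-n^2\hat b)\\&-\tfrac{k-1}km^2(\hat a-a')+kn\big[(k-1)n-2m\big]\hat c+o(1).\end{aligned}$$
The coefficient of $\hat c$ vanishes by (2).

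Let $\psi(t)=2e^{t/2}-2-t$. This function is strictly convex and nonnegative, and it vanishes only at $0$. We have
$$2me^{\hat a/2}-m^2\hat a=m^2\psi(\hat a-a)+m^2(2-a),$$
and likewise for $n,\hat b,b$. By (2), $m^2(2-a)+kn^2(2-b)=E$. Therefore
$$\boxed{\ \|u-mX+nY\|^2+m^2\psi(\hat a-a)+kn^2\psi(\hat b-b)+\tfrac{k-1}km^2(\hat a-a')\le\|u\|^2-E+o(1).\ }\tag{10}$$

All terms on the left are nonnegative. Hence
$$\|u\|^2\to E,\qquad\hat a\to a,\qquad a'\to a,\qquad\hat b\to b,\qquad\|u-mX+nY\|\to0 .$$
Moreover, each inequality in (9) is an equality up to $o(1)$, since a positive multiple of its slack can be added to the left side of (10).

Pairing $u-mX+nY$ with $X$ therefore gives $m-ma+kn\hat c\to0$. By (2) this means $\hat c\to c$. Since $c<b$, we get $s=o(|\zeta|)$, so $\zeta$ is admissible. By Lemma 1,
$$\|W_{\omega^j\xi,r}-W_{0,\alpha_0}\|^2=\hat a+a-2\min\{a',a\}+o(1)\to0,$$
$$\|W_{\omega^j\zeta,s}-W_{\omega^j\zeta,\varepsilon_0}\|^2=|\hat b-b|+o(1)\to0 .$$
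Thus $\|u-w_\zeta\|\to0$.

In the dihedral case, reflection gives also $\|u-w_{\bar\zeta}\|\to0$. By (7), $D(d_\zeta(\bar\zeta)+\varepsilon_0)\to b$. The maps $x\mapsto\omega^j\bar x$ are the reflections in the lines that make up $\{x^k\in\mathbb R\}$. So, if $\zeta'$ is a point on these lines nearest to $\zeta$, then $d_\zeta(\bar\zeta)=2|\zeta-\zeta'|$. The family $\zeta'$ is admissible, and (7) gives $\|w_\zeta-w_{\zeta'}\|\to0$. Replace $\zeta$ by $\zeta'$. ∎

## 4. Existence

Let $J(u)=\frac12|\nabla u|_2^2-\frac1{p+1}|u|_{p+1}^{p+1}$ be the energy. On $\mathcal N$ it equals $(\frac12-\frac1{p+1})|\nabla u|_2^2$, so minimizing $J$ there means minimizing the norm.

Every $u\in H$ with $u^\pm\ne0$ has a projection
$$\Pi u=t_+u^+-t_-u^-\in\mathcal N,\qquad t_\pm^{\,p-1}=|\nabla u^\pm|_2^2\big/|u^\pm|_{p+1}^{p+1},\quad t_\pm>0 .$$
Since $u^+$ and $u^-$ are orthogonal,
$$\|u-\Pi u\|^2=\|u\|^2-\|\Pi u\|^2+2\sum_\pm t_\pm(t_\pm-1)\|u^\pm\|^2. \tag{11}$$

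**Proposition 5.**

(a) *For large $p$, least energy nodal solutions in $H$ exist. Every family of them satisfies $\|\pm u-w_\zeta\|\to0$ for suitable signs and an admissible $\zeta$.*

(b) *In the dihedral case there are, for all large $p$, solutions $u\in\mathcal N$ such that $\|u-w_\zeta\|\to0$, with $\zeta$ admissible and $\zeta^k>0$.*

*Proof.* **Step 1: a test function.** Let $w=w_{\rho_0}\in H$, where $\rho_0=e^{-cp/4}$. By (6), $w\to m$ uniformly on $B(0,\alpha_0)$. Hence
$$|w^+|_{p+1}\ge(m-o(1))(\pi\alpha_0^2)^{1/(p+1)}\to me^{-a/2}=1 .$$
Using $B(\rho_0,\varepsilon_0)$ we get in the same way $|w^-|_{p+1}\ge1-o(1)$. Since $|\nabla w|_2\le1$ for large $p$, the factors defining $\Pi w$ satisfy $t_\pm\le1+o(1)$. So $\limsup\|\Pi w\|^2\le E$. Proposition 4 gives $\|\Pi w\|^2\to E$, and then (11) gives $\|w-\Pi w\|\to0$.

**Step 2: the sublevel set.** Let $S=\{u\in\mathcal N:\|u\|\le\|\Pi w\|\}$. Proposition 4 applies to every choice of $u_p\in S$, so its conclusion is uniform on $S$. That is, there is $\delta_p\to0$ such that each $u\in S$ satisfies
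$$\big|\|u\|^2-E\big|+\|\pm u-w_\zeta\|+\big|D(|\zeta|)-c\big|\le\delta_p \tag{12}$$
for some sign and some $\zeta\neq0$, with $\zeta^k\in\mathbb R$ in the dihedral case.

In that case write $S=S^+\cup S^-$, according to whether (12) holds with some $\zeta^k>0$ or with some $\zeta^k<0$. By Step 1, after enlarging $\delta_p$, we have $\Pi w\in S^+$. If $\zeta,\zeta'$ are admissible and $\zeta^k>0>(\zeta')^k$, then $|\zeta|\sin(\pi/k)\le d_\zeta(\zeta')\le|\zeta|+|\zeta'|$. So (7) gives
$$\langle w_\zeta,w_{\zeta'}\rangle\to E-\gamma^2>0,\qquad\text{where }\gamma=n\sqrt{k(b-c)}>0 .$$
Hence $\|w_\zeta\pm w_{\zeta'}\|^2\ge2\gamma^2-o(1)$, and $\operatorname{dist}(S^+,S^-)\ge\gamma$ for large $p$.

Take $S'=S$ for (a) and $S'=S^+$ for (b). In both cases $S'$ is nonempty and contains every element of $S$ at distance less than $\gamma$ from it.

**Step 3: minimization.** Fix a large $p$, with $2\delta_p<\gamma^2$. Let $\mu=\inf_{S'}\|\cdot\|^2$. Take a minimizing sequence $u_i$ that converges to some $u_*$ weakly in $H$ and strongly in $L^{p+1}$. By (8), $u_*^\pm\ne0$. By weak lower semicontinuity, the factors defining $u:=\Pi u_*$ satisfy $t_\pm\le1$. Thus $\|u\|^2\le\|u_*\|^2\le\mu$, and $u\in S$. By (11) and (12),
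$$\lim_i\|u_i-u\|^2=\mu-\|u_*\|^2+\|u_*-u\|^2\le\mu-\|u\|^2\le2\delta_p<\gamma^2 .$$
So $u\in S'$, and $u$ attains $\mu$. Any $g\in\mathcal N$ with $\|g-u\|<\gamma$ and $\|g\|<\|u\|$ would also lie in $S'$, which is impossible. Therefore
$$J(g)\ge J(u)\qquad\text{for all }g\in\mathcal N\text{ with }\|g-u\|<\gamma. \tag{13}$$

**Step 4: $u$ is a solution.** Suppose that $J'(u)\varphi<0$ for some $\varphi\in H$. Choose $\theta\in(0,1)$ so small that all the functions
$$g=su^+-tu^-+\lambda\varphi,\qquad s,t\in[1-\theta,1+\theta],\quad\lambda\in[0,\theta],$$
satisfy $g^\pm\ne0$, $\|g-u\|<\gamma$ and $J'(g)\varphi<0$.

The quantities $F_\pm=|\nabla g^\pm|_2^2-|g^\pm|_{p+1}^{p+1}$ are continuous in $(s,t,\lambda)$. At $\lambda=0$,
$$F_+=(s^2-s^{p+1})|\nabla u^+|_2^2,\qquad F_-=(t^2-t^{p+1})|\nabla u^-|_2^2 ,$$
so the Poincaré–Miranda sign conditions hold strictly on the square of parameters $(s,t)$. They persist for small $\lambda>0$, which yields some $g\in\mathcal N$ with $\lambda>0$. But then $J(g)<J(su^+-tu^-)\le J(u)$, contradicting (13).

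Thus $J'(u)$ vanishes on $H$. The $H^1_0$-gradient of $J$ at $u$ belongs to $H$ by symmetry, so it is zero. Hence $u$ solves (1), and $u\in C^2(\overline\Omega)$ by elliptic regularity.

For $S'=S^+$ this proves (b), after changing the sign of $u$ if necessary. For $S'=S$ it gives a solution that minimizes $J$ on $\mathcal N$. So least energy nodal solutions exist and lie in $S$, and (12) proves (a). ∎

## 5. The shape of the solutions

**Proposition 6.** *Let $u=u_p\in H$ solve (1), and suppose that $\|u-w_\zeta\|\to0$ with $\zeta$ admissible. Then $(u_p)$ is a cluster. The point $z$ can be any global minimum point of $u$, and $z^k/\zeta^k\to1$.*

*Proof.* Testing the equation with $u$ gives
$$\frac p{8\pi}\int_\Omega|u|^{p+1}=\|u\|^2\to E. \tag{14}$$

**Step 1: uniform approximation.** Let $v=u-w_\zeta$. Trudinger's inequality gives $|u|_{3p}\le C$, so $|\Delta u|_3\le C^p$. Also $|\Delta w_\zeta|_\infty\le C^p$. The $W^{2,3}$ estimate then gives $|\nabla v|_\infty\le K^p$ for some $K\ge1$. Take $r=(2K)^{-p}$, so that $D(r)$ is constant. By (4), (5) and Lemma 1, uniformly for $x\in\Omega$,
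$$|v(x)|\le|\langle v,W_{x,r}\rangle|+2rK^p\le C\|v\|+2^{1-p}\to0 .$$

So the pointwise statements of Lemma 2, including (6), hold for $u$. In particular,
$$M:=\max u\to m,\qquad N:=-\min u\to n .$$
Also $u\to0$ locally uniformly in $\overline\Omega\setminus\{0\}$. Hence $p|u|^p$ and $p|u|^{p+1}$ tend to zero there in the same sense.

**Step 2: each global extremum carries a bubble.** Define $\alpha,\varepsilon>0$ by
$$p\alpha^2M^{p-1}=8=p\varepsilon^2N^{p-1}.$$
Then $D(\alpha)\to a$ and $D(\varepsilon)\to b$. Let $x_0$ be a global maximum point and $\lambda=\alpha$, or a global minimum point and $\lambda=\varepsilon$.

Fix $R>0$. The point $x_0$ satisfies the corresponding condition on $D$ in (6). Hence $x_0\to0$, and all points of $B(x_0,R\lambda)$ satisfy the same condition. So $u/u(x_0)\to1$ uniformly on this disc. The function $V(y)=p\big(u(x_0+\lambda y)/u(x_0)-1\big)$ therefore satisfies, for large $p$,
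$$V\le0=V(0),\qquad-\Delta V=8(1+V/p)^p\in(0,8]\qquad\text{in }B(0,R).$$
On this disc, $V$ is the sum of a function with zero boundary values lying between $0$ and $2R^2$ and a nonpositive harmonic function. By Harnack's inequality $V$ is locally bounded, uniformly in $p$. By elliptic estimates it is precompact in $C^2_{\rm loc}(\mathbb R^2)$.

Any limit solves $-\Delta V_\infty=8e^{V_\infty}$ and attains its maximum $0$ at the origin. Moreover $\int e^{V_\infty}<\infty$, by (14) and the identity
$$\frac p{8\pi}\int_{B(x_0,R\lambda)}|u|^{p+1}=\frac{u(x_0)^2}\pi\int_{B(0,R)}(1+V/p)^{p+1}. \tag{15}$$
By the Chen–Li theorem,
$$V\to-2\log(1+|y|^2)\quad\text{in }C^2_{\rm loc}(\mathbb R^2). \tag{16}$$
In particular, (15) equals $u(x_0)^2\frac{R^2}{1+R^2}+o(1)$.

**Step 3: these bubbles exhaust the energy.** Choose a global maximum point $\xi$ and a global minimum point $z$, and put $\rho=|z|$. By (6), $d_\zeta(z)=o(|\zeta|)$. So $z^k/\zeta^k\to1$, $D(\rho)\to c$ and $\varepsilon=o(\rho)$.

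For large $p$, the discs $B(\xi,R\alpha)$ and $B(\omega^jz,R\varepsilon)$, $0\le j<k$, are disjoint, with $u>0$ on the first and $u<0$ on the others. Let $\Omega_R$ be the complement of their union in $\Omega$. Since $E=m^2+kn^2$, (14) and Step 2 give
$$\frac p{8\pi}\int_{\Omega_R}|u|^{p+1}\to\frac E{1+R^2}. \tag{17}$$
Letting $R\to\infty$ in (15) and (17) proves (C3).

Next, for large $p$ there are no global extremum points other than $\xi$ and the $\omega^jz$. Suppose that $x_0$ is another one, along a sequence $p\to\infty$. The limit in (16) has a unique maximum, which is nondegenerate. Hence, for fixed $R$ and large $p$, the rescaled function around each listed point has $0$ as its only maximum point in $B(0,R+1)$.

It follows that $B(x_0,\lambda)$ misses the discs of its own sign. It also misses those of the opposite sign, since $u$ has constant sign on it. Thus $B(x_0,\lambda)\subset\Omega_R$. By Step 2 this disc contributes at least $n^2/2-o(1)$ to (17), a contradiction for large $R$.

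Since $\omega\xi$ is also a global maximum point, we conclude that $\xi=0$.

**Step 4: the expansion.** Set
$$\tau=M/p,\qquad\eta=N/M,\qquad\beta^k=k\rho^{k-1}\varepsilon .$$
Then $p\tau\to m=t_k$ and $\eta\to n/m=2/(k-1)$. Also
$$D(\alpha)\to4a_k,\qquad D(\rho)\to4r_k,\qquad kD(\beta)\to(k-1)c+b=4kb_k .$$
This is (C1). Property (C5) follows from (16) and Step 3.

We have $-\Delta(p\phi)=f$, where
$$f=\big[p(u^+)^p-Me^{U_1}\big]-\big[p(u^-)^p-N|x|^{2k-2}e^{U_2}\big].$$
We claim that $|f|_1\to0$, the norm being taken over $\Omega$.

At $x=\alpha y$, both terms of the first bracket, multiplied by $\alpha^2$, converge locally uniformly to $8m(1+|y|^2)^{-2}$. At $x=\omega^j(z+\varepsilon y)$ we have $|x^k-z^k|/\beta^k\to|y|$. So both terms of the second bracket, multiplied by $\varepsilon^2$, converge locally uniformly to $8n(1+|y|^2)^{-2}$. Thus each bracket tends to zero in $L^1$ on its own discs from Step 3.

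Outside its own discs, each of the four terms has an integral that vanishes as $p\to\infty$ and then $R\to\infty$. For the terms containing $u$, this follows from (17) and $|u|^p\le2|u|^{p+1}+2^{-p}$. For the other two, the local limits just computed already account for the total masses
$$\int_{\mathbb R^2}e^{U_1}=8\pi,\qquad\int_{\mathbb R^2}|x|^{2k-2}e^{U_2}=8\pi k ,$$
the second of which is found by the substitution $x\mapsto x^k$. This proves the claim.

By Step 1 and (C1), $f\to0$ locally uniformly in $\overline\Omega\setminus\{0\}$, and $|f|\le K^p$ on $\Omega$ for some $K\ge2$. The Green function of $\Omega$ satisfies $0\le G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|}$. Splitting the Green representation at $|x-y|=r\le1/2$ gives
$$p|\phi(x)|\le C\log\frac1r\,\Big(|f|_1+r^2\sup_{\Omega\cap B(x,r)}|f|\Big).$$
With $r$ fixed, this shows that $p\phi\to0$ uniformly on $\overline\Omega\cap\{|x|\ge2r\}$, which completes (C2). With $r=K^{-p}$, it shows that $|\phi|_\infty\to0$. Finally, $p\int|\nabla\phi|^2=\int f\phi\to0$, which completes (C4). ∎

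**Proof of Theorem A.** Apply Proposition 6 to the solutions of Proposition 5(b). By reflection symmetry, $\bar z$ is also a global minimum point. By (C5) it is one of the points $\omega^jz$, so $z^k$ is real. Since $z^k/\zeta^k\to1$ and $\zeta^k>0$, we have $z^k=\rho^k$ for large $p$. Thus $\rho$ is itself a global minimum point, and we may take $z=\rho$. ∎

**Proof of Theorem B.** Combine Propositions 5(a) and 6. ∎
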